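\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\sE}{\mathsf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\dd}{\mathrm d}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Oloc}{\mathcal O_{\mathrm{loc}}}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\An}{An}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Aut}{Aut}
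\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Global quantization of topological--holomorphic theories]{On the global quantization and the anomalies of topological--holomorphic field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Williams proved that topological--holomorphic field theories on $\R^{d'}\times\C^d$ are ultraviolet finite, and anomaly free when $d'>1$. We prove ultraviolet finiteness on $M\times X$ for every oriented manifold $M$ and every complex manifold $X$. We then find the exact range of the anomaly theorem: for connected $M$, all theories can be quantized if and only if $\dim M\geq2$ and $M$ is non-compact or has Euler characteristic zero. In particular, two-loop anomalies occur on $\R\times\C^d$ for every $d$. Finally, five-dimensional Chern--Simons theory with a simple gauge Lie algebra can be quantized if and only if that algebra is $\fsl_N$.
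\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the perturbative quantization of field theories on $M\times X$ that are topological along a smooth manifold $M$ and holomorphic along a complex manifold $X$. Wang and Williams \cite{WW}, extending the one-loop results of \cite{GRW}, treated flat space $\R^{d'}\times\C^d$. They showed that all Feynman graph integrals there are finite, and that every theory can be quantized when $d'>1$. For $d'=1$ they obtained a quantization modulo $\hbar^2$, and predicted a two-loop anomaly for Chern--Simons theory on $\R\times\C^2$.

Our first result removes the assumption of flatness. See theorem \ref{thm:finite} for the precise statement.

\begin{thm}\label{main1}
Let $M$ be an oriented manifold and $X$ a complex manifold. Every topological--holomorphic theory on $M\times X$ is ultraviolet finite to all orders.
\end{thm}

A finite theory may still violate the quantum master equation. Our main result determines exactly when this can always be avoided.

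\begin{thm}\label{main2}
Let $M$ be a connected oriented manifold and let $d\geq0$. The following are equivalent.
\begin{enumerate}
\item[(i)] For every complex manifold $X$ of dimension $d$, every topological--holomorphic theory on $M\times X$ admits a quantization to all orders in $\hbar$.
\item[(ii)] Every topological--holomorphic theory on $M\times\C^d$ admits a quantization modulo $\hbar^3$.
\item[(iii)] $\dim M\geq2$, and $M$ is non-compact or has Euler characteristic zero.
\end{enumerate}
\end{thm}

Statement (i) is meant for every gauge operator in the sense of section \ref{sub:quant}. Statement (ii) and theorem \ref{main3} below refer to the flat gauge on $\C^d$ used in \cite{WW}. When $X$ is K\"ahler we may take the Hodge gauge. Our quantizations are then quantum field theories in the sense of Costello and Gwilliam, so they have factorization algebras of observables on $M\times X$ \cite{CG}. For other $X$ we keep the same axioms, but the gauge operator need not square to zero.

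The existence statement comes from an exact formula, theorem \ref{thm:euler}. If $\dim M\geq2$, the entire anomaly is the Euler form of $M$ times the one-loop holomorphic anomaly on $X$. When the Euler form is exact, one finite counterterm cancels it to all orders.

We also settle the prediction about Chern--Simons theory. The answer depends on the gauge algebra.

\begin{thm}\label{main3}
Let $\fg$ be a complex simple Lie algebra.
\begin{enumerate}
\item If $\fg$ is not of type $A$ and $d\geq2$ is even, hybrid Chern--Simons theory on $\R\times\C^d$ has no quantization modulo $\hbar^3$.
\item If $\fg=\fsl_N$, hybrid Chern--Simons theory on $\R\times\C^2$ has a quantization to all orders.
\end{enumerate}
\end{thm}

We do not decide type $A$ for $d\geq4$, and we do not treat transversely holomorphic foliations other than products.

\begin{rmk}
The closest earlier work is as follows.
\begin{enumerate}
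\item For $M$ a point and $X$ closed, real-analytic and K\"ahler, finiteness and a boundary formula for the anomaly are due to Wang and Yan \cite{WY1,WY2}. We follow the strategy of \cite{Wang,WW,WY2}, which extends the integrand to a compactified Schwinger space. Lemma \ref{lem:weight} is a variant of the Getzler rescaling argument in \cite{WY1}.
\item On flat space, the vanishing for two topological directions was also studied by Gaiotto, Kulp and Wu \cite{GKW}, and proved independently by Balduf and Gaiotto \cite{BG}. Balduf and Hu \cite{BH} identified the contribution of one topological direction with a Pfaffian. Lemma \ref{lem:pf} adds curvature to their formula. Related characteristic classes occur in the purely topological results of \cite{KW,EG}, and the need for a framing in four-dimensional Chern--Simons theory goes back to \cite{CosY}.
\item A nonzero two-loop integrand with one topological direction appears in \cite{GKW}. Our non-existence results also exclude all counterterms. This matters, since for $\fsl_N$ a one-loop counterterm cancels the two-loop anomaly.
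\item Costello \cite{CosM} quantized the \emph{non-commutative} five-dimensional theory for $\mathfrak{gl}_N$. In theorem \ref{main3} the classical theory is commutative. We borrow from \cite{CL,CosM} the idea of working uniformly in $N$ by means of cyclic homology. A parallel feature of type $A$, which we do not use, is the large centre of certain deformed double current algebras \cite{GY}.
\end{enumerate}
\end{rmk}

\subsection*{Conventions}
\begin{enumerate}
\item Manifolds have no boundary, $d'=\dim M$, $d=\dim_\C X$, and $Y=M\times X$.
\item Functionals are taken modulo constants. Products and commutators obey the Koszul sign rule. Gradings are by $\Z$, or by $\Z/2$ where stated.
\item A graph $\Gamma$ has vertex set $\Gamma_0$, edge set $\Gamma_1$ and first Betti number $h(\Gamma)$. Self-loops and multiple edges are allowed.
\item A function of $t$ is \emph{negligible} if it is smooth and vanishes to infinite order at $t=0$.
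\end{enumerate}

\section{Batalin--Vilkovisky formalism on $M\times X$}

\subsection{Classical theories}

Put $\cA=\Omega^\bullet(M)\mathbin{\widehat\otimes}\Omega^{0,\bullet}(X)$ and $Q=\dd_M+\dbar$. Let $V$ be a graded holomorphic vector bundle of finite rank on $X$, with a non-degenerate holomorphic pairing valued in $K_X$. The fields are $\Omega^\bullet(M)\mathbin{\widehat\otimes}\Omega^{0,\bullet}(X,V)$. We require $\int_Y\langle-,-\rangle$ to be a symplectic pairing of degree $-1$, and write $\{-,-\}$ for its bracket. When $X=\C^d$ we take $V$ trivial, with constant pairing.

\begin{dfn}
A local functional is \emph{admissible} if, in local coordinates and holomorphic frames, each Taylor component is a finite sum of terms
\[
\int\dd^dz\;f\prod_{i=1}^k\partial_z^{\alpha_i}\phi^{a_i},\qquad f\in\cA .
\]
A \emph{topological--holomorphic theory} is an admissible functional $I$ of degree zero, at least cubic, with $QI+\frac12\{I,I\}=0$.
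\end{dfn}

On flat space this is the class of theories in \cite{WW}.

\subsection{Example: hybrid Chern--Simons theory}

Let $\fg$ have a non-degenerate invariant symmetric form, and let $d+d'$ be odd. Hybrid Chern--Simons theory on $M\times\C^d$ has $V=\fg[1]$ and
\[
I=\frac16\int\dd^dz\,\langle\phi,[\phi,\phi]\rangle .
\]
It is $\Z$-graded for $d+d'=3$ and $\Z/2$-graded otherwise.

\subsection{Homotopical BV quantization}\label{sub:quant}

Choose a Riemannian metric on $M$ and a Hermitian metric on $X$. A \emph{gauge operator} is an operator $Q^*=\dd_M^*+\vartheta$, graded self-adjoint for the symplectic pairing, where $\vartheta$ acts on $\Omega^{0,\bullet}(X,V)$ and has the local form
\begin{equation}\label{eq:theta}
\vartheta=-\sum_j\iota_{\bar j}\Big(\sum_ig^{i\bar j}\partial_{z_i}+b^{\bar j}\Big).
\end{equation}
Here $\iota_{\bar j}$ is contraction with $\partial_{\bar z_j}$, and $b^{\bar j}$ is a smooth endomorphism of $V$ of degree zero.

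Gauge operators exist. Any connection on $V$ gives an operator of the form \eqref{eq:theta}, its adjoint has the same form, and we average the two. If $X$ is K\"ahler we can take $\vartheta=\dbar^*$, for a metric on $V$ that makes $V\cong V^*\otimes K_X$ an isometry. In all cases $\Delta=[Q,Q^*]$ is a generalized Laplacian.

A smooth family of kernels $k(t,p,q)$, $t>0$, is \emph{of heat type} if it has a fixed proper support, is negligible off the diagonal, and in charts has the form
\begin{equation}\label{eq:heat}
t^{-m/2}\,\kappa\big(\sqrt t,\,q,\,(p-q)/\sqrt t\,\big).
\end{equation}
Here $m$ is an integer, and $\kappa$ is smooth in its first two variables, up to $\sqrt t=0$, with values in Schwartz functions of the third. The Taylor series of $\kappa$ in $\sqrt t$ gives the \emph{expansion} of $k$.

We identify operators with kernels through the symplectic pairing, and write $K_0$ for the kernel of the identity. Treat $\sigma=\dd t/t$ as an odd parameter, so that $\Delta+\sigma Q^*$ is again a generalized Laplacian.

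\begin{lem}\label{lem:prop}
There is a symmetric kernel of heat type
\[
\bP(t)=K_t-\dd t\,\dot P_t
\]
whose expansion is the formal heat kernel of $\Delta+\sigma Q^*$, and such that $K_t=K_0-Q\int_0^t\dot P_s\,\dd s$.
\end{lem}

\begin{proof}
The formal heat kernel is determined locally by the operator. On a closed manifold it is the asymptotic expansion of the true heat kernel \cite[Theorems 2.26 and 2.30]{BGV}. Near any point our data extend to a product of tori. There the operator
\[
\exp(-t\Delta-\dd t\,Q^*)=\exp\big(-[\dd_t+Q,\,tQ^*]\big)
\]
is self-adjoint and commutes with $\dd_t+Q$. So the formal kernel is symmetric and closed.

Sum it by Borel's lemma, cut it off near the diagonal and symmetrize. This gives a kernel $\widetilde K_t-\dd t\,\dot P_t$ for which $\partial_t\widetilde K_t+Q\dot P_t$ is negligible and $\widetilde K_t\to K_0$. Also $\dot P_t=O(t^{-1/2})$ locally in $L^1$. Hence the stated formula defines a kernel $K_t$ that differs negligibly from $\widetilde K_t$.
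\end{proof}

Put $P_{\epsilon,L}=\int_\epsilon^L\dot P_t\,\dd t$. A \emph{propagator} is a symmetric, properly supported kernel $P$ of degree zero with $P-P_{0,L}$ smooth. Contraction with the smooth kernel $K_0-QP$ defines a BV Laplacian $\triangle_P$. For $P=P_{0,L}$ we write $\triangle_L$, and $\{-,-\}_L$ for its bracket. The Feynman expansion is
\[
W(P,J)=\sum_{\Gamma\text{ connected}}\frac{\hbar^{h(\Gamma)}}{|\Aut\Gamma|}\,w_\Gamma(P,J),
\]
where edges carry $P$ and vertices carry the derivatives of $J$ at the external field. If $J$ is at least cubic modulo $\hbar$, finitely many graphs contribute to each order in $\hbar$ and in the field.

Following \cite[Definition 7.2.9.1]{CG}, a \emph{quantization} of $I$ is a family of functionals $I[P]$ over $\C[[\hbar]]$ with these properties.
\begin{enumerate}
\item \emph{Renormalization group flow:} $I[P]=W(P-P',I[P'])$.
\item \emph{Locality:} each Taylor coefficient has smooth first derivative and proper support, and this support shrinks to the diagonal with that of $P$.
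\item \emph{Classical limit:} $I[P_{0,L}]\to I$ modulo $\hbar$ as $L\to0$.
\item \emph{Quantum master equation:} $(Q+\hbar\triangle_P)e^{I[P]/\hbar}=0$.
\end{enumerate}
If $(Q^*)^2=0$, then $\dot P_t=Q^*K_t$ up to negligible terms. The propagators of \cite{CG} are then propagators in our sense, and the definitions agree.

\subsection{Obstructions}\label{sub:obs}

In section \ref{sec:anom}, where $(Q^*)^2=0$, we use the following facts from \cite[Chapter 5]{Cos} and \cite[Chapter 7]{CG}. Cocycles refer to the complex $(\Oloc,Q+\{I,-\})$ of all local functionals.
\begin{enumerate}
\item[(O1)] Suppose a family satisfies (1)--(3), and satisfies (4) modulo $\hbar^n$. The coefficient of $\hbar^n$ in the failure of (4) tends, as $L\to0$, to a cocycle of degree one. The quantization extends modulo $\hbar^{n+1}$ if and only if this obstruction is exact.
\item[(O2)] Quantizations modulo $\hbar^2$, if they exist, form a torsor over the cocycles of degree zero. Cohomologous cocycles give quantizations with the same obstruction class.
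\item[(O3)] Quantizations restrict to open subsets.
\end{enumerate}

\section{Feynman graph integrals on $M\times X$}

Throughout this section, $J$ is a power series in $\hbar$ with admissible coefficients of degree zero, at least cubic modulo $\hbar$. The argument has three steps.
\begin{enumerate}
\item A weight bound on $\bP$ shows that graph integrands are smooth up to the boundary of Schwinger space.
\item The boundary terms assemble into one local functional $\An(J)$.
\item The integral along $M$ in $\An(J)$ is a Pfaffian, which we evaluate.
\end{enumerate}

\subsection{Weights of the propagator}

Work in a product chart with a holomorphic frame. Write $p=(x,z)$, $q=(y,w)$, $\xi=x-y$ and $\zeta=z-w$, and use $(q,\xi,\zeta)$ as coordinates. The \emph{weight} of a form is its eigenvalue under the Lie derivative along
\[
\sE=2t\partial_t+\xi\cdot\partial_\xi+2\bar\zeta\cdot\partial_{\bar\zeta}.
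\]
Thus $\xi,\dd\xi,\sqrt t$ have weight $1$, and $\bar\zeta,\dd\bar\zeta$ have weight $2$. The variables $\zeta$ and $\sigma$, and all forms in $q$, have weight $0$.

\begin{lem}\label{lem:weight}
Every term in the expansion of $\bP$ has weight at least $0$. The part $\bP^0$ of weight $0$ satisfies $\iota_{\sE}\bP^0=0$.
\end{lem}

\begin{proof}
Let $Q^*$ and $\Delta$ act on $p$, and expand their coefficients about $q$. With $\gamma$ the Christoffel symbols and repeated indices summed,
\begin{equation}\label{eq:dstar}
\dd_M^*=-g^{ab}\iota_a\big(\partial_{\xi^b}-\gamma^c_{be}(\dd y^e+\dd\xi^e)\iota_c\big).
\end{equation}
The operators $\iota_a$ and $\partial_\xi$ have weight $-1$, $\iota_{\bar j}$ has weight $-2$, and $\partial_z$ has weight $0$. By \eqref{eq:theta} and \eqref{eq:dstar}, $Q^*$ has weight at least $-2$. Let $Q_0^*$ be its part of weight $-2$.

In $\Delta=[Q,Q^*]$ we may take $Q$ to be the total differential on $Y\times Y$, which has weight $0$. So $\Delta$ has weight at least $-2$, with lowest part $\Delta_0=[Q,Q_0^*]$. The operator
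\[
D=t\partial_t+t\Delta+t\sigma Q^*,
\]
which annihilates the expansion of $\bP$, therefore does not lower weight.

Let $\Delta_q$ be the flat Laplacian with coefficients frozen at $q$, and $\mathcal G$ its Gaussian heat kernel. The expansion is $\sum_{k\geq0}\bP_k$, where $\bP_k$ is a finite combination of the functions $t^{(k+|\alpha|)/2}\partial^\alpha\mathcal G$ with form coefficients. The term $\bP_0$ is $\mathcal G\,\dd^d\bar\zeta\,\dd^{d'}\xi$ times a multiple of the inverse pairing, and has weight $0$.

The operator $D$ equals $t(\partial_t+\Delta_q)$ plus terms that raise $k$. On the functions just listed, $t(\partial_t+\Delta_q)$ is multiplication by $(k+|\alpha|)/2$. So it is invertible for $k>0$, and its inverse preserves weight. The first claim follows by induction on $k$.

For the second, write $\iota_\sE=2\partial_\sigma+\iota'$, with $\iota'=\xi^a\iota_a+2\bar\zeta^j\iota_{\bar j}$. The operator $Q_0^*$ contains no $\dd\xi$, $\dd\bar\zeta$ or $\partial_{\bar\zeta}$. Hence $[\iota',Q_0^*]=-g^{ab}\iota_a\iota_b=0$. By Cartan's formula,
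\[
[\iota',\Delta_0]=[[\iota',Q],Q_0^*]=-2Q_0^* .
\]
Since $[2\partial_\sigma,\sigma Q_0^*]=2Q_0^*$, the contraction $\iota_\sE$ commutes with the weight zero part of $D$. Thus $\iota_\sE\bP^0$ is annihilated by that part. It has no term with $k=0$, so the same induction shows that it vanishes.
\end{proof}

\subsection{Finiteness of Feynman graph integrals}

Let $\Phi$ be a smooth form on $Y^{\Gamma_0}$, compactly supported in a product of charts. For each edge let $D_e$ be a monomial in the holomorphic derivatives at its endpoints. Suppressing bundle indices, define a form on Schwinger space $(0,L]^{\Gamma_1}$ by
\[
\Omega_\Gamma(\Phi)=\int_{Y^{\Gamma_0}}\prod_{e\in\Gamma_1}D_e\bP(t_e)\wedge\Phi .
\]
On compactly supported fields, each Taylor coefficient of $w_\Gamma(P_{\epsilon,L},J)$ is a finite sum of integrals of such forms over $[\epsilon,L]^{\Gamma_1}$.

We divide Schwinger space into Hepp sectors \cite{Hepp}. For each ordering $e_1,\dots,e_E$ of the edges, the region $t_1\geq\dots\geq t_E$ has coordinates $\rho$ defined by
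\[
\sqrt{t_j}=\rho_1\cdots\rho_j .
\]
The \emph{closed sector} is the box $\rho\in[0,\sqrt L]\times[0,1]^{E-1}$.

\begin{prop}\label{prop:smooth}
The form $\Omega_\Gamma(\Phi)$ extends smoothly to each closed sector, and the extension depends continuously on $\Phi$. If one vertex is left unintegrated, the result is jointly smooth in $\rho$ and that vertex.
\end{prop}

\begin{proof}
An unintegrated vertex is always chosen as a root below.

\emph{Step 1: the poles have finite order.} By a partition of unity, assume that any two vertices either lie in a common chart or stay apart. An edge whose ends stay apart contributes a negligible function of $t_e$. Among the other edges choose a spanning forest greedily, starting with the smallest $t_e$.

As integration variables use one root for each tree, together with the vectors $u_e$, where $\sqrt{t_e}\,u_e$ is the difference of the endpoints of the forest edge $e$. For any remaining edge $f$, the last argument in \eqref{eq:heat} is a sum of terms $\pm\sqrt{t_e/t_f}\,u_e$. By the greedy choice, each ratio is a monomial in $\rho$.

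So, for some $m$, the integrand times $(\rho_1\cdots\rho_E)^m$ is smooth on the closed sector. The forest edges give rapid decay in $u$, and all derivatives of the other factors grow at most polynomially. Hence $(\rho_1\cdots\rho_E)^m\Omega_\Gamma(\Phi)$ is smooth, and continuous in $\Phi$.

\emph{Step 2: there are no poles.} It suffices to show that the coefficients of $\Omega_\Gamma(\Phi)$ stay bounded when $r=\rho_j\to0$, with the other coordinates fixed and positive. The smooth form of step 1 is then divisible by each $\rho_j^m$, and this division is continuous.

Put $\Sigma=\{e_j,\dots,e_E\}$. The edges outside $\Sigma$ are smooth and independent of $r$, so we absorb them into $\Phi$. We may assume that each connected component $C$ of $\Sigma$ lies in one chart, since otherwise the result is $O(r^\infty)$. Choose a root in $C$, and let $(\xi_v,\zeta_v)$ be the positions of its other vertices relative to the root.

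After these positions are rescaled by $r$, the integrand is a power of $r$ times a smooth family of Schwartz functions. We may therefore integrate its expansion term by term. That expansion is obtained from those of the $\bP(t_e)$ by expanding $\Phi$ and all coefficients about the roots. Set
\[
\sE_C=\sum_{e\in C}2t_e\partial_{t_e}+\sum_{v\in C}\big(\xi_v\cdot\partial_{\xi_v}+2\bar\zeta_v\cdot\partial_{\bar\zeta_v}\big).
\]
Taylor expansion and holomorphic differentiation do not lower weight. In weight zero they introduce no new $\dd\xi_v$ or $\dd\bar\zeta_v$. By lemma \ref{lem:weight}, every term has non-negative weight for each $\sE_C$, and the part of total weight zero is annihilated by each $\iota_{\sE_C}$.

Now $\sE_C$ differs from $\sum_{e\in C}2t_e\partial_{t_e}$ by a complex vector field along the relative positions. By Stokes' theorem, integration over those positions intertwines the Lie derivatives along these two vector fields. It also intertwines the contractions. Since $r\partial_r=\sum_{e\in\Sigma}2t_e\partial_{t_e}$, a term integrates to zero unless its degree in $r$ equals its total weight. So no negative degree occurs, and the part of degree zero contains no $\dd r/r$.
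\end{proof}

\begin{thm}\label{thm:finite}
For every propagator $P$ the limit
\[
J[P]=\lim_{\epsilon\to0}W(P-P_{0,\epsilon},J)
\]
exists. This family satisfies the renormalization group and locality axioms, and $J[P_{0,L}]\to J$ as $L\to0$.
\end{thm}

\begin{proof}
Write $P-P_{0,\epsilon}$ as $P_{\epsilon,L}$ plus a smooth kernel, and absorb the smooth edges into $\Phi$. The limit is then a sum of integrals of smooth forms over closed sectors. The flow equation passes to the limit by continuity in $\Phi$. Leaving one vertex unintegrated shows that the first derivative is smooth.

A graph weight is supported where the ends of each edge lie in the support of $P$, because $P_{0,\epsilon}$ is negligible off the diagonal. Finally, for a graph with at least one edge, the integral over $0\leq\rho_1\leq\sqrt L$ tends to zero with $L$.
\end{proof}

\subsection{Anomaly integrals}

Let $\Gamma$ be connected, with at least one edge. The interiors of the faces $\rho_1=0$ tile the simplex $\mathbb P_\Gamma=(0,\infty)^{\Gamma_1}/\R_+$. The \emph{anomaly integral} $O_\Gamma(J)$ is the integral of the graph integrand over these faces. To fix its sign we write it as
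\begin{equation}\label{eq:O}
O_\Gamma(J)=\sum_{e\in\Gamma_1}\int_{[1,\infty)^{\Gamma_1\setminus e}}\lim_{\epsilon\to0}w_\Gamma\big(K_\epsilon\text{ on }e,\ \epsilon\dot P_{\epsilon\tau_f}\text{ on }f\neq e;\ J\big)\,\dd\tau .
\end{equation}
The graph with two vertices and one edge gives $\{J,J\}$.

\begin{lem}\label{lem:faces}
\begin{enumerate}
\item The integral of $\Omega_\Gamma(\Phi)$ over a face $\rho_j=0$ vanishes unless $\Sigma=\{e_j,\dots,e_E\}$ is connected.
\item $O_\Gamma(J)$ is an admissible local functional.
\item If $\Gamma$ has a univalent vertex and at least two edges, then $O_\Gamma(J)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
By step 2 above, the form on a face comes from the terms of weight zero. It is annihilated by contraction with the scaling of each component of $\Sigma$. If there are several components, such a scaling is a nonzero vector field on the open face. The form then has no top degree part, which proves (1).

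For $\Sigma=\Gamma_1$, the weight zero part of $\Phi$ is its Taylor series in the $\zeta_v$ alone. Only finitely many of its terms can reach degree zero in $r$. Their coefficients are smooth in the root and on the closed face, by proposition \ref{prop:smooth}. This proves (2).

For (3), first integrate over the univalent vertex, whose edge is $e$. As $t_e\to0$, the operator $\bP(t_e)$ tends to the identity on smooth forms, and its $\sigma$-component tends to zero. By continuity in $\Phi$, the limiting form is pulled back from $\mathbb P_{\Gamma\setminus e}$. It therefore has no top degree part on $\mathbb P_\Gamma$.
\end{proof}

Define
\[
\An(J)=QJ+\sum_{\Gamma\text{ connected},\ \Gamma_1\neq\emptyset}\frac{\hbar^{h(\Gamma)}}{|\Aut\Gamma|}\,O_\Gamma(J).
\]
By the lemma, trees contribute exactly $\frac12\{J,J\}$. Let $W'(P,J;J')$ be the Feynman expansion in which one vertex carries $J'$ and the others carry $J$.

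\begin{prop}\label{prop:qme}
With $J[L]=J[P_{0,L}]$,
\[
QJ[L]+\tfrac12\{J[L],J[L]\}_L+\hbar\triangle_LJ[L]=W'(P_{0,L},J;\An(J)).
\]
In particular, the quantum master equation holds if $\An(J)=0$.
\end{prop}

\begin{proof}
The flow by $P_{\epsilon,L}$ intertwines $Q+\hbar\triangle_\epsilon$ with $Q+\hbar\triangle_L$. So the left side is the limit, as $\epsilon\to0$, of
\[
W'(P_{\epsilon,L},J;QJ)+\sum_\Gamma\frac{\hbar^{h(\Gamma)}}{|\Aut\Gamma|}\sum_{e\in\Gamma_1}w_\Gamma\big(K_\epsilon\text{ on }e,\ P_{\epsilon,L}\text{ elsewhere};\ J\big).
\]
In a sector, the last term integrates $\Omega_\Gamma$ over the hypersurface $\rho_1\cdots\rho_E=\sqrt\epsilon$. Apply Stokes' theorem to the region below this hypersurface. Its volume tends to zero, as does the area of its remaining boundary. The integral therefore tends to the sum of the integrals over the faces $\rho_j=0$.

On such a face use the coordinates $t_i$ for $i<j$ and $\tau_i=t_i/t_E$ for $j\leq i<E$. The edges outside $\Sigma$ carry $\dot P_{t_i}$, and those in $\Sigma$ carry the kernels in \eqref{eq:O}. No signs arise, because $\dot P$ is even. By lemma \ref{lem:faces} only connected $\Sigma$ contribute.

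Summing over the sectors with a given $\Sigma$ yields the weight of $\Gamma/\Sigma$, with $O_\Sigma(J)$ at the new vertex. Here only the edges of $\Sigma$ are contracted, so other edges may become self-loops. A pair $(\Gamma,\Sigma)$ is the same as a graph with a marked vertex and a connected graph inserted there. Summing with automorphism factors gives the formula.
\end{proof}

\subsection{Anomaly vanishing results}

The operators $\dd_M^*$ and $\vartheta$ act on different factors. Hence $\bP^0=\pm U\wedge\bP_X^0$, where $U$ and $\bP_X^0$ are the corresponding forms for $M$ and $X$.

To compute $U$, regard $\xi$ as a tangent vector at $y$ and put $\psi^c=\dd\xi^c+\gamma^c_{eb}\,\dd y^e\xi^b$. Use the components of $(\xi,\psi)$ in an oriented orthonormal frame as variables. By \eqref{eq:dstar}, the weight $-2$ part of $\dd_M^*$ becomes $-\iota_a\partial_a$, where $\iota_a=\partial/\partial\psi^a$ and $\partial_a=\partial/\partial\xi^a$.

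The covariant exterior derivative sends $\xi\mapsto\psi\mapsto R\xi$, with $R$ the curvature of $M$. So the weight $-2$ part of the Laplacian is $-\partial_a\partial_a+R_{ab}\iota_a\iota_b$, and
\begin{equation}\label{eq:MQ}
U(t)=\exp\big(t\,\partial_a\partial_a-t\,R_{ab}\iota_a\iota_b+\dd t\,\iota_a\partial_a\big)\,\delta(\xi)\,\psi^1\cdots\psi^{d'} .
\end{equation}
This is the Thom form of Mathai and Quillen \cite{MQ}. Its value at $\xi=\psi=0$ is the Euler form $\eu(M)$, which is zero for odd $d'$.

The weight zero part of a test form does not involve the $\xi_v$. The integrand of $O_\Gamma$ therefore has the factor
\[
\alpha_\Gamma=\int_{(T_yM)^{|\Gamma_0|-1}}\ \prod_{e\in\Gamma_1}U(t_e;\xi_e),
\]
where $\xi_e$ is the difference of the $\xi_v$ at the ends of $e$.

\begin{lem}\label{lem:pf}
Let $\Gamma$ be connected and $h=h(\Gamma)$.
\begin{enumerate}
\item $\alpha_\Gamma$ is homogeneous of degree $h\lfloor d'/2\rfloor$ in $R$. It vanishes if $d'h$ is odd.
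\item If $h=1$ and $d'$ is even, then $\alpha_\Gamma=\eu(M)$.
\item If $h=2$, $d'=1$ and $\Gamma$ has two edge-disjoint cycles, then $\alpha_\Gamma=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Fourier transform \eqref{eq:MQ}, with $k$ dual to $\xi$ and an odd variable $\chi$ dual to $\psi$. The transform is
\[
\exp\big(-t|k|^2\pm\dd t\,\chi\cdot k\pm t\,R_{ab}\chi_a\chi_b\big).
\]
Integration over the vertices imposes conservation of $k$ and $\chi$, so both take values in $H_1(\Gamma)\otimes T_yM$. Choose an integral basis $c_\ell$ of cycles and put $\Lambda_{\ell m}=\sum_et_ec_{\ell e}c_{me}$. Up to normalization,
\begin{equation}\label{eq:fourier}
\alpha_\Gamma=\int\dd k\,\dd\chi\,\exp\big(-k^T\Lambda k\pm\chi^T\dd\Lambda\,k\pm\chi^T(\Lambda\otimes R)\chi\big).
\end{equation}
For $h=1$ and even $d'$, all forms and measures involved are even, so no ordering signs occur. The integral is then $U(\Lambda)$ at $\xi=\psi=0$. This proves (2).

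In general, integrate over $k$ and substitute $\chi\mapsto\Lambda^{-1/2}\chi$. The two resulting powers of $\det\Lambda$ cancel. For constants $c,c'$ we obtain
\[
\alpha_\Gamma=c'\Pf\big(1\otimes R+c\,\omega^2\otimes1\big),\qquad\omega=\Lambda^{-1/2}\,\dd\Lambda\,\Lambda^{-1/2}.
\]
This vanishes when the size $d'h$ is odd. In case (3) we may take $\Lambda$ diagonal, so $\omega^2=0$.

The Pfaffian is an invariant polynomial in $R\in\mathfrak{so}(d')$. To find its degree we may take $R$ numerical and block diagonal, with nonzero rotation parameters $r_j$. Each block contributes
\[
\Pf\begin{pmatrix}c\,\omega^2&r_j\\-r_j&c\,\omega^2\end{pmatrix},
\]
whose square is $\det(r_j^2+c^2\omega^4)$. Since $\omega$ is a matrix of one-forms, $\tr\omega^{2m}=0$ for all $m\geq1$. So this determinant is $r_j^{2h}$. The block Pfaffian is $\pm r_j^h$ plus a nilpotent, and hence equals $\pm r_j^h$. For odd $d'$ the remaining factor is $\Pf(c\,\omega^2)$, which does not involve $R$.
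\end{proof}

An admissible functional can be written uniquely as $J=\int_M\ul J$, where $\ul J$ is an $\Omega^\bullet(M)$-multilinear local functional on $X$ with values in $\Omega^\bullet(M)$. Our constructions are linear and continuous in the test form. They therefore apply on $X$ with coefficients in the differential graded algebra $\Omega^\bullet(M)$. Let
\[
\Theta(\ul J)=\sum_{h(\Gamma)=1}\frac{O_\Gamma^X(\ul J)}{|\Aut\Gamma|}
\]
be the resulting one-loop holomorphic anomaly.

\begin{thm}\label{thm:euler}
If $d'\geq2$, then
\[
\An(J)=QJ+\tfrac12\{J,J\}+\hbar\int_M\eu(M)\wedge\Theta(\ul J),
\]
where the last term is absent for odd $d'$.
\end{thm}

\begin{proof}
By lemma \ref{lem:pf}, $\alpha_\Gamma$ has form degree $2h\lfloor d'/2\rfloor$ along $M$. For $h\geq2$ this exceeds $d'$, so $\alpha_\Gamma=0$. The same lemma evaluates the graphs with $h=1$, and trees were treated in lemma \ref{lem:faces}.
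\end{proof}

\begin{proof}[Proof of (iii)$\Rightarrow$(i) in theorem \ref{main2}]
By theorem \ref{thm:finite} and proposition \ref{prop:qme}, we need $J\equiv I$ modulo $\hbar$ with $\An(J)=0$. For odd $d'$ take $J=I$.

Let $d'$ be even and put $\Theta=\Theta(\ul I)$. Apply proposition \ref{prop:qme} on $X$, with coefficients in $\Omega^\bullet(M)$. The left side of its formula is annihilated by $Q+\{\ul I[L],-\}_L+\hbar\triangle_L$, because $(Q+\hbar\triangle_L)^2=0$. Taking the coefficient of $\hbar$ and letting $L\to0$ gives
\begin{equation}\label{eq:WZ}
Q\Theta+\{\ul I,\Theta\}=0 .
\end{equation}

Under (iii) we have $\eu(M)=\dd\lambda$ for a form $\lambda$ of degree $d'-1$. This follows from the Chern--Gauss--Bonnet theorem if $M$ is closed, and from $H^{d'}(M)=0$ otherwise. Set
\[
\ul J=\ul I-\hbar\,\lambda\wedge\Theta .
\]
For degree reasons $\lambda\wedge\lambda=0$ and $\eu(M)\wedge\lambda=0$. Multilinearity then gives $\eu(M)\wedge\Theta(\ul J)=\eu(M)\wedge\Theta$. Hence
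\[
\An(J)=\hbar\int_M\Big(-\dd\lambda\wedge\Theta+\lambda\wedge\big(Q\Theta+\{\ul I,\Theta\}\big)+\eu(M)\wedge\Theta\Big),
\]
which vanishes by \eqref{eq:WZ}.
\end{proof}

\section{Anomalous theories on $M\times\C^d$}\label{sec:anom}

The implication (i)$\Rightarrow$(ii) is immediate. If (iii) fails, then either $M$ is closed and even-dimensional with nonzero Euler characteristic (a point included), or $d'=1$. We give an anomalous theory in each case, and then prove theorem \ref{main3}.

We use $\vartheta=-\sum_i\iota_{\bar i}\partial_i$, where $\partial_i=\partial_{z_i}$. This is the gauge of \cite{WW} after rescaling $z$. The holomorphic factor of $\bP$ is then a constant times
\begin{equation}\label{eq:flat}
e^{-|\zeta|^2/t}\prod_{i=1}^d\dd(\bar\zeta_i/t).
\end{equation}

\subsection{Propagators in a background field}

Suppose $I=\int\dd^dz\,S(\phi)$ for a polynomial $S$ on $V$. On flat space, leaving a root vertex unintegrated expresses $O_\Gamma(I)$ as the integral of a polynomial in the holomorphic derivatives of $\phi$. We call this polynomial its \emph{density}. It is determined by its values on polynomial fields $\phi(z)$ with coefficients in an auxiliary graded commutative algebra.

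For such a field, let $A(z)$ be the Hessian of $S$ at $\phi(z)$, viewed as an odd endomorphism of $V$. Let $T(z)$ be the third derivative.

\begin{lem}\label{lem:dress}
Summing over all subdivisions of an edge by bivalent vertices replaces $\bP(t)$ by
\[
\bP_A(t)=\operatorname{Pexp}\Big(t\int_0^1\sum_i\iota_{\bar i}\,(\partial_iA)(w+s\zeta)\,\dd s\Big)\,\bP(t),
\]
where $t$ is the total length and $\operatorname{Pexp}$ is the path-ordered exponential.
\end{lem}

\begin{proof}
Represent $\mathbb P_\Gamma$ by a slice on which $\sum_et_e$ is constant. We may then integrate the chain $\bP(t_0)A\,\bP(t_1)\cdots A\,\bP(t_m)$ over $t_0+\dots+t_m=t$ first.

Put $B=[Q^*,A]=-\sum_i\iota_{\bar i}\,\partial_iA$ and $u_j=t_0+\dots+t_{j-1}$. We have $\bP(t)=e^{-t\Delta}e^{-\dd t\,Q^*}$, and $Q^*$ commutes with $B$. Moving all $Q^*$ to the right turns the chain into
\[
e^{-t_0\Delta}(A-\dd u_1B)\,e^{-t_1\Delta}\cdots(A-\dd u_mB)\,e^{-t_m\Delta}\;e^{-\dd t\,Q^*}.
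\]
Up to one overall sign, its fibre integral is the $m$th Duhamel term of $e^{-t(\Delta+B)}e^{-\dd t\,Q^*}$. The sign is fixed by the $\dd t$-component, which must give the Feynman rule $(-1)^m\dot P_{t_0}A\cdots A\dot P_{t_m}$. Since $Q^*AQ^*=BQ^*$, this is the Duhamel sign. (The opposite convention replaces $A$ by $-A$, which affects no conclusion below.)

With the endpoints fixed, the intermediate points have a Gaussian distribution centred on the segment between them. It is invariant under a common phase rotation of their complex deviations. A holomorphic polynomial therefore averages to its value on the segment, which gives the ordered exponential. That exponential commutes with $Q^*$ because $\sum_{i,j}\iota_{\bar i}\iota_{\bar j}\partial_i\partial_jA=0$.
\end{proof}

\begin{prop}\label{prop:chi}
Let $M$ be closed and even-dimensional, with nonzero Euler characteristic. For every $d$, some theory on $M\times\C^d$ has no quantization modulo $\hbar^2$.
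\end{prop}

\begin{proof}
Take conjugate pairs $(a,a^*)$ and $(\varphi,\varphi^*)$, with $a$ of degree one, and put $S=a\varphi^*\varphi$. The obstruction is $O=\int_M\eu(M)\wedge\Theta$.

Restrict to fields with only $a$ nonzero. All first derivatives of $I$ vanish there. So if $O$ is exact, its restriction equals $QJ$ for some local $J$.

Only wheels contribute to this restriction. By lemma \ref{lem:dress} and \eqref{eq:flat}, evaluated on the diagonal,
\[
\delta O/\delta a=c\,\eu(M)\,\partial_1a\cdots\partial_da,\qquad c\neq0 .
\]
Take the $Q$-closed field $a=\sum z_i\theta_i$, with odd parameters $\theta_i$. Then $c\,\eu(M)\,\theta_1\cdots\theta_d=\pm Q(\delta J/\delta a)$. Integrating over $M\times\{0\}$ shows that the Euler characteristic is zero, a contradiction.
\end{proof}

\subsection{The two-loop obstruction}

From now on $d'=1$. One-loop anomaly integrals vanish by lemma \ref{lem:pf}. Put
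\[
O=\sum_{h(\Gamma)=2}\frac{O_\Gamma(I)}{|\Aut\Gamma|}.
\]
Let $\theta_e^i$ be the operator $\partial_iA$ acting on the $e$th factor of $V^{\otimes3}$. Let $\langle T',T''\rangle$ denote the full contraction of two cubic tensors.

\begin{lem}\label{lem:two}
The functional $O$ has a density $\cL=\langle T,\Pi\,T\rangle$, where $\Pi$ is a universal $SL_d$-invariant polynomial of degree $2d$ in the operators $\theta_e^i$.

Suppose that the $\partial_iA$ anticommute and square to zero, and that they all annihilate one of the tensors $T',T''$. Then, for a universal constant $c_d\neq0$,
\begin{equation}\label{eq:two}
\langle T',\Pi\,T''\rangle=c_d\Big\langle T',\ \prod_{i=1}^d\theta_1^i\theta_2^i\;T''\Big\rangle .
\end{equation}
\end{lem}

\begin{proof}
By lemmas \ref{lem:faces}(3) and \ref{lem:pf}(3), only subdivisions of the theta graph contribute. By lemma \ref{lem:dress} their sum is the theta graph itself, with vertices $T(z),T(w)$ and edges $\bP_A(t_e)$.

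Its topological factor is
\[
\alpha=\int_{\xi\in\R}\ \prod_{e=1}^3\pi^{-1/2}e^{-v_e^2}\dd v_e,\qquad v_e=\frac{\xi}{2\sqrt{t_e}} .
\]
Away from $\xi=0$, the map $(\xi,[t])\mapsto v$ is a diffeomorphism onto two opposite octants, with the same orientation on both. So $\alpha$ is a top form on the triangle $\mathbb P_\Gamma$, with integral $\pm\frac14$. In particular we may drop all $\dd t_e$ from the holomorphic factor.

The three edges supply $3d$ factors $\dd\bar\zeta_i/t_e$, and each insertion of $\partial_iA$ removes one. Integration over $\zeta$ requires exactly $2d$ insertions. The remaining $d$ factors, together with $e^{-|\zeta|^2\sum_e1/t_e}$, tend to a multiple of the delta function at $\zeta=0$ as the $t_e$ are scaled to zero. This gives the form of $\cL$. Invariance under $SL_d$ follows from invariance under $SU(d)$.

If the $\partial_iA$ anticommute, the insertions give the product
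\[
\prod_i\prod_{e=1}^3\big(\dd\bar\zeta_i/t_e-\theta_e^i\big).
\]
The hypothesis on $T'$ or $T''$ lets us put $\theta_1^i+\theta_2^i+\theta_3^i=0$. Adding the first two factors to the third shows that the inner product is $\theta_1^i\theta_2^i\,(\sum_e1/t_e)\,\dd\bar\zeta_i$. The Gaussian integral is then a nonzero constant independent of $t$.
\end{proof}

Let $\fL$ be the graded Lie algebra of admissible functionals whose coefficients are holomorphic functions of $z$ alone.

\begin{prop}\label{prop:crit}
Suppose $I\in\fL$ has a quantization modulo $\hbar^3$. Then, on the product of an interval and a polydisc about $0$, there are $I_1,I_2\in\fL$ of degree zero with
\begin{equation}\label{eq:crit}
\{I,I_1\}=0,\qquad O+\tfrac12\{I_1,I_1\}+\{I,I_2\}=0 .
\end{equation}
\end{prop}

\begin{proof}
Restrict to such a product by (O3). Shrink it when necessary, so that each Taylor component of the functionals involved has finite order.

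After integration by parts, a $k$-linear local functional is a polydifferential operator in $k-1$ of its arguments. The differential operators on $\cA$ form the complex
\[
\cA\otimes\C[\partial_z]\otimes\C[\partial_x,\partial_{\bar z},\iota_x,\iota_{\bar z}].
\]
The last factor has cohomology $\C$, since $[Q,\iota]=\partial$. The cohomology of $\cA$ is the ring of holomorphic functions. Taking symmetric parts, we see that $\fL\to\Oloc$ is a quasi-isomorphism for $Q$. By the complete filtration by polynomial degree, it is also one for $Q+\{I,-\}$.

By (O2), the given quantization modulo $\hbar^2$ thus has the same obstruction class as the one defined by $J=I+\hbar I_1$, for some cocycle $I_1\in\fL$. By proposition \ref{prop:qme} that obstruction is $O+\frac12\{I_1,I_1\}$. It is exact in $\Oloc$ by (O1), and hence in $\fL$.
\end{proof}

\subsection{An anomalous theory for every $d$}

For $d=0$ our example rests on the fact that the Cartan three-form has nonzero square in the Clifford algebra; compare \cite{Kos}. A Koszul complex carries this anomaly to all $d$.

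Fix an odd integer $n$ with $3n>d$. Give $\fsl_3$ odd coordinates, graded as follows. The entries $12,23,31$ have degree $n$, and their transposes have degree $-n$. Two null coordinates on the Cartan subalgebra have degrees $\pm3n$. The trace form is then symplectic of degree zero.

The Cartan three-form is a cubic function $F_++F_-$, with $F_\pm$ of degree $\pm3n$. Separating degrees in the Jacobi identity shows that all brackets among the $F_\pm$ vanish. Also $\langle F_\pm,F_\pm\rangle=0$ by degree, while $\langle F_+,F_-\rangle\neq0$ because the Killing form is nonzero.

Adjoin even coordinates $\mu_\pm$ of degree $1\mp3n$, and their conjugates $\mu_\pm^*$, to obtain a symplectic space $V_0$. Let $\eta_1,\dots,\eta_d$ have degree $-1$. Pair $V_0[\eta]=V_0\otimes\Lambda[\eta_1,\dots,\eta_d]$ by Berezin integration, and let $H_i$ be the quadratic Hamiltonian of $\partial/\partial\eta_i$.

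Finally, adjoin coordinates $s_1,\dots,s_d$ of degree $0$, with conjugates $s_i^*$ of degree $d$. On the resulting space $V$ put
\begin{equation}\label{eq:example}
S=\int\dd^d\eta\,(\mu_+F_++\mu_-F_-)+\sum_is_iH_i .
\end{equation}
This polynomial is at least cubic and has degree $d+1$. It satisfies $\{S,S\}=0$, because the $H_i$ commute with each other and preserve the first term.

\begin{prop}\label{prop:example}
For $d'=1$ and every $d\geq0$, the theory \eqref{eq:example} has no quantization modulo $\hbar^3$.
\end{prop}

\begin{proof}
Let $\phi_0$ be the field with $s_i=\tau z_i$, with $\mu_\pm=m_\pm$ constant, and with all other components zero. Here $\tau$ and $m_\pm$ are even formal parameters of the appropriate degrees. We work in $V\otimes\C[[z,\tau,m_+,m_-]][\tau^{-1}]$. Let $\pi$ be projection to $V_0[\eta]$, followed by evaluation at $z=\eta=0$.

Write $X_J$ for the Hamiltonian vector field of $J\in\fL$. The field $X_I$ vanishes at $\phi_0$. Its linearization there is
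\[
\delta=\tau\sum_iz_i\,\partial/\partial\eta_i
\]
on $V_0[\eta]$, and zero on the other coordinates. Thus $\pi\delta=0$. By exactness of the Koszul complex, a $\delta$-closed $V_0[\eta]$-valued element killed by $\pi$ is $\delta$-exact.

If $u$ and $v$ have no $s$-component, the second derivative of $X_I$ at $\phi_0$ satisfies
\begin{equation}\label{eq:bracket}
\pi\,D^2X_I(v,u)=[\pi v,\pi u].
\end{equation}
The bracket here is the one defined on the $\fsl_3$-components by $m_+F_++m_-F_-$. It has trivial centre, since this is true at $m_\pm=1$ and our coefficient ring is a domain.

We next compute $X_O(\phi_0)$. No edge carries $s$, because $s^*$ does not occur in $S$. On fields with zero $\fsl_3[\eta]$-component we may therefore apply lemma \ref{lem:two} with $A=\sum s_i\,\partial/\partial\eta_i$. Only the graph with vertices $\mu_+F_+$ and $\mu_-F_-$ contributes.

For $\mu_-=m_-$, the second vertex with raised indices is a multiple of $F_-\,\delta(\eta^1-\eta^3)\,\delta(\eta^2-\eta^3)$. It is invariant under translation in $\eta$. The operator in \eqref{eq:two} sends the two delta functions to $\pm\tau^{2d}$. So the density is a nonzero multiple of $\tau^{2d}m_-\int\dd^d\eta\,\mu_+$. Varying $\mu_+$ gives
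\begin{equation}\label{eq:nonzero}
\pi X_O(\phi_0)\not\equiv0\pmod{(m_+,m_-)^2}.
\end{equation}

Suppose now that \eqref{eq:crit} has a solution. Let $v=X_{I_1}(\phi_0)$, and let $\ell$ be the linearization of $X_{I_1}$ at $\phi_0$. The first equation, its derivative, and the second equation give
\begin{equation}\label{eq:three}
\delta v=0,\qquad\pi\ell(\delta u)=\pm\pi D^2X_I(v,u),\qquad\pi X_O(\phi_0)=\pm\pi\ell(v).
\end{equation}
All parameters are even and $X_{I_1}$ is odd. Hence $v$ has no $s$-component, and $\pi v$ has only an $\fsl_3$-component. Taking $u$ constant in \eqref{eq:three} and using \eqref{eq:bracket}, we see that $\pi v$ is central. So $\pi v=0$.

It follows that $v=\delta u+v^*$, where $u$ is $V_0[\eta]$-valued and $v^*$ is the $s^*$-component. By \eqref{eq:bracket} and \eqref{eq:three}, $\pi\ell(\delta u)=0$. The entries of $v^*$ have degree $d+1$, which differs from $0$ and from $1\pm3n$. They therefore lie in $(m_+,m_-)^2$. So does $\pi X_O(\phi_0)=\pm\pi\ell(v^*)$, contrary to \eqref{eq:nonzero}.
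\end{proof}

Propositions \ref{prop:chi} and \ref{prop:example} complete the proof of theorem \ref{main2}.

\subsection{Hybrid Chern--Simons theory}

\begin{proof}[Proof of theorem \ref{main3}(1)]
Let $w_0$ be the longest element of the Weyl group. Outside type $A$ there are two adjacent simple roots $\alpha_1,\alpha_2$, each fixed by $-w_0$. For $D_k$ take the first two nodes, and for $E_6$ the trivalent node and its short arm. In the remaining types $w_0=-1$.

Let $\fa$ be the span of the corresponding fundamental coweights. Then $w_0=-1$ on $\fa$, and $\fa$ is the centre of its centralizer in $\fg$. Consider $\fa$-valued fields, with odd components $a,b$ in this basis.

In a weight basis of $\fg$, the operator $A$ is diagonal, with entries $\alpha(\phi)$. Moreover
\[
\partial_i\alpha(\phi)\,\partial_i\beta(\phi)=\det(\alpha|_\fa,\beta|_\fa)\,\partial_ia\,\partial_ib .
\]
Choose the basis orthonormal for the Hermitian form of the compact real form, and let $f$ be the structure constants. By \eqref{eq:two}, up to a nonzero constant,
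\begin{equation}\label{eq:roots}
\cL=\sum_{\alpha+\beta+\gamma=0}|f_{\alpha\beta\gamma}|^2\det(\alpha|_\fa,\beta|_\fa)^d\ \prod_{i=1}^d\partial_ia\,\partial_ib .
\end{equation}
The sum is positive, because $d$ is even and $\alpha_1+\alpha_2$ is a root. The Euler--Lagrange derivative of the product with respect to $a$ contains $\partial_1^2b\prod_{i\geq2}\partial_ia\,\partial_ib$ with coefficient $\pm1$. So $O$ restricts to a nonzero functional of $\fa$-valued fields.

Suppose \eqref{eq:crit} has a solution. Contraction with constant fields is a null-homotopy for the action of $\fg$ on $(\fL,\{I,-\})$. So $I_1$ is cohomologous to its invariant part. Replacing $I_1$ by that part changes $\{I_1,I_1\}$ by a coboundary, and we may assume that $I_1$ is invariant under the adjoint group.

For an $\fa$-valued field $\phi$, the gradient $\nabla I_1(\phi)$ is fixed by the centralizer of $\fa$, and so takes values in $\fa$. An even element of $\fL$ has an odd number of arguments, since $d+1$ is odd. Thus $\nabla I_1$ is an even function, and
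\[
\nabla I_1(\phi)=\nabla I_1(-\phi)=\nabla I_1(w_0\phi)=w_0\nabla I_1(\phi)=-\nabla I_1(\phi).
\]
So $\nabla I_1(\phi)=0$. Also $\nabla I(\phi)=0$, because $\fa$ is abelian. By \eqref{eq:crit}, $O$ vanishes on $\fa$-valued fields, a contradiction.
\end{proof}

\begin{proof}[Proof of theorem \ref{main3}(2)]
Use the trace form, so that $I=\frac13\int\tr\phi^3$; we omit $\dd^2z$. Put
\[
\phi_i=\partial_i\phi,\qquad F=\phi_1\phi_2-\phi_2\phi_1,\qquad u=\tr F .
\]
Call a translation-invariant element of $\fL$ \emph{universal} if it is given for all $N$ by one combination of products of traces, with coefficients in $\C[N^{\pm1}]$. The inverse pairing of $\fsl_N$ is $\sum E_{ij}\otimes E_{ji}-\frac1N1\otimes1$. Hence anomaly integrals of universal functionals are universal.

We construct $J=I+\sum_{m\geq1}\hbar^mI_m$ with $\An(J)=0$. Each $I_m$ will be universal, cubic and $SL_2$-invariant, with $2m$ derivatives.

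\emph{Orders one and two.} By lemma \ref{lem:two}, $\cL$ is an $SL_2$-invariant quartic in $\phi_1,\phi_2$. The trace monomials of bidegree $(2,2)$ are
\[
\tr\phi_1^2\phi_2^2=\tfrac12\tr F^2,\qquad(\tr\phi_1\phi_2)^2=\tfrac14u^2,\qquad\tr(\phi_1\phi_2\phi_1\phi_2).
\]
The first two are invariant and the last is not. So $O=\int(\beta_1\tr F^2+\beta_2u^2)$, with $\beta_1,\beta_2\in\C[N^{\pm1}]$.

On traceless diagonal fields with entries $a_j$ we have $\tr F^2=0$. There \eqref{eq:two} gives a constant independent of $N$ times
\[
\sum_{j,k,l}\ \prod_{i=1}^2\partial_i(a_j-a_k)\,\partial_i(a_k-a_l)=-\tfrac34N\,u^2 .
\]
Hence $\beta_2=\beta N$ for a nonzero number $\beta$.

Let $*$ be the Moyal product with parameter $c$, normalized by $\phi*\phi=\phi^2+cF+O(c^2)$. Expand
\[
I^c=\tfrac13\int\tr(\phi*\phi*\phi)=I+cM_1+c^2M_2+\cdots .
\]
The gradient of $I^c$ is the traceless part of $\phi*\phi$. Graded cyclicity gives $\tr\phi^2=0$ and $\int\tr\big((\phi*\phi)^2\big)=0$. So, for a nonzero normalization constant $\kappa$,
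\[
\{I^c,I^c\}=-\frac\kappa N\,c^2\int u^2+O(c^3),\qquad\{M_1,M_1\}=\kappa\int\Big(\tr F^2-\frac{u^2}N\Big).
\]
It follows that $\{I,M_1\}=0$ and $\{I,M_2\}=-\frac\kappa2\int\tr F^2$. Therefore
\[
I_1=N\sqrt{2\beta/\kappa}\;M_1,\qquad I_2=\frac2\kappa\,(\beta_1+\beta N^2)\,M_2
\]
solve \eqref{eq:crit}, which says that $\An(J)=0$ modulo $\hbar^3$.

\emph{Higher orders.} Let $m\geq3$. Suppose that $J=I+\sum_{j<m}\hbar^jI_j$ satisfies $\An(J)=\hbar^mO_m$ modulo $\hbar^{m+1}$, for all $N$. Then $O_m$ is universal and $SL_2$-invariant. It is quartic because it has degree one.

Under scalar rotations of $z$, a functional with $k$ derivatives has charge $k-2$, and an edge has charge $2$. Consider a graph with $h$ loops and vertices $I_{j_v}$, where $I_0=I$. It produces $2h+2\sum_vj_v=2m$ derivatives.

By (O1), $\{I,O_m\}=0$ for every $N$. For large $N$ there are no trace relations in five traceless arguments other than the vanishing of traces of length one. So $O_m$ is a cocycle in the formal complex of appendix \ref{app}, tensored with $\C[N^{\pm1}]$. Since $2m>4$, lemma \ref{lem:cyclic} gives an $I_m$ of the required kind with $O_m+\{I,I_m\}=0$. This completes the induction, and proposition \ref{prop:qme} gives the quantization for each $N\geq2$.
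\end{proof}

\begin{rmk}
Formula \eqref{eq:roots} holds for any two adjacent simple roots. So the first-order quantization of \cite{WW}, which has $I_1=0$, is obstructed for every simple $\fg$ of rank at least two. For $\fsl_N$ with $N\geq3$, a one-loop counterterm is therefore necessary.
\end{rmk}

\appendix

\section{Cohomology of multi-trace functionals}\label{app}

Let $C$ be the free graded commutative algebra on the graded cyclic words of length at least two in the odd letters $\partial^\alpha\phi$, for $\alpha\in\mathbb N^2$. It is graded by the number of letters. It is a module over $\mathcal D=\C[\partial_1,\partial_2]$, and has the differential determined by $\phi\mapsto\phi^2$. The complex of formal multi-trace functionals is
\[
\overline C=C^{>0}/(\partial_1C+\partial_2C).
\]
Its differential represents $\{I,-\}$ up to a nonzero constant.

\begin{lem}\label{lem:cyclic}
The $SL_2$-invariant part of $H^4(\overline C)$ is spanned by $\int u^2$. In particular, an invariant quartic cocycle that is homogeneous with more than four derivatives is exact.
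\end{lem}

\begin{proof}
The cyclic words of all positive lengths form the graded dual of Connes' complex of $\mathcal O=\C[z_1,z_2]$. Words of length one split off, since $\tr\phi^2=0$.

The cyclic homology of a polynomial ring is computed in \cite[Section 3.2]{Lod}. One has $HC_1(\mathcal O)=\Omega^1/\dd\mathcal O\cong\Omega^2$, and $HC_k(\mathcal O)=HC_k(\C)$ for $k\geq2$. The dual of $HC_1$ is the free $\mathcal D$-module $\mathcal U$ generated by $u$. The remaining classes are $\tr\phi^3,\tr\phi^5,\dots$, on which $\partial_1$ and $\partial_2$ act by zero. By the K\"unneth formula,
\[
H^4(C)=\Sym^2\mathcal U,\qquad H^5(C)=\mathcal U\cdot\tr\phi^3\oplus\C\tr\phi^5,\qquad H^6(C)=\Sym^3\mathcal U .
\]

For $k>0$, the modules $C^k$ and $\Sym^k\mathcal U$ are projective over $\mathcal D$. Indeed, they are direct summands of sums of polynomial rings in $k$ momenta, on which $\mathcal D$ acts by the total momentum. The Koszul resolution of $\C$ therefore gives a spectral sequence
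\[
\Tor_p^{\mathcal D}\big(\C,H^q(C^{>0})\big)\Longrightarrow H^{q-p}(\overline C),\qquad0\leq p\leq2 .
\]
In total degree four, the term $(p,q)=(2,6)$ vanishes. The term $(1,5)$ is $\Tor_1^{\mathcal D}(\C,\C)=\C^2$, which has no invariants. The term $(0,4)$ is spanned by the classes $\int u\,\partial^\alpha u$. It is an $SL_2$-equivariant quotient of $\mathcal D$, whose only invariants are the constants.
\end{proof}

\end{document}
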